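\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\vep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\limd}{\stackrel{w}{\rightarrow}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{The Norm of Random Toeplitz Matrices with Regularly Varying Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

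\begin{abstract}
The limit law of the spectral norm of a symmetric random Toeplitz matrix is determined for entries which are regularly varying with index $\al\in(0,2)$, under a mild extra condition if $\al=1$. So far only two different bounds were known for $\al<1$. In that case the limit is the norm of a random sum of shift operators.

For $1\le\al<2$ the norm is shown to equal a deterministic centering plus a weighted sum of the absolute values of the entries, up to a negligible error. This gives a law of large numbers with exact constant and totally skewed stable fluctuations. The weight is the unique solution of an extremal problem for autocorrelations. For $\al=1$ it is the Fej\'er weight.
\end{abstract}

\noindent\emph{Keywords:} autocorrelation, random Toeplitz matrix, random trigonometric polynomial, regular variation, spectral norm, stable law

\section{Introduction}
The symmetric Toeplitz matrix $T_n=(X_{|i-j|})_{1\le i,j\le n}$, built from i.i.d.\ real random variables $X_0,X_1,\ldots$, is one of the basic models of a structured random matrix. For entries with finite variance its limiting spectral distribution was found in \cite{BDJ,HM}. If the mean is not zero, the norm is governed by the mean (see \cite{BS}). For centered entries it is of order $\sqrt{n\log n}$ (see \cite{Adamczak,Meckes}). The exact constant is due to Sen and Vir\'ag \cite{SV}. They proved that the largest eigenvalue divided by $\sqrt{2n\log n}$ tends to $0.8288\ldots$ if the entries have variance one and a moment of order larger than two.

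Much less is known when $\PP(|X_0|>x)$ is regularly varying with index $-\al$, $0<\al<2$. The limiting spectral distribution was obtained in \cite{BiswasSen}. The norm was studied by Bose, Hazra and Saha \cite{BHS}. Let $b_n$ be the usual normalization of the largest entry. For $\al<1$ they showed that $\|T_n\|/b_n$ lies asymptotically, in the stochastic order, between
\begin{equation}\label{eq:BHS}
2\sum_{j\ge1}(1-U_j)\Gamma_j^{-1/\al}\qquad\text{and}\qquad 2\sum_{j\ge1}\Gamma_j^{-1/\al}.
\end{equation}
Here $\Gamma_j$ are the arrival times of a unit Poisson process and $U_j$ are independent uniform variables on $[0,1]$. This leaves open whether a limit law exists and what happens for $\al\ge1$. The maximum of the symbol $2\sum_kX_k\cos k\theta$ is closely related to the maximum of the periodogram. For the latter, Mikosch, Resnick and Samorodnitsky \cite{MRS} found the limit law for $\al<1$ and a tight normalization for $\al\ge1$. However, the symbol gives only an upper bound for the norm, and this bound is not sharp even in the Gaussian case.

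The aim of this paper is to answer both questions. For $\al<1$ we prove that $\|T_n\|/b_n$ converges in distribution and identify the limit. For centered entries with $1\le\al<2$ we establish the expansion
\[
\|T_n\|=d_n+2\sum_{k=1}^{n-1}c_\al(k/n)\big(|X_k|-\E[|X_0|;|X_0|\le b_n]\big)+o_P(b_n)
\]
with a deterministic sequence $d_n$ and a weight $c_\al$ depending only on $\al$. If $\al>1$, then $d_n$ is asymptotic to a constant, which we determine, times $b_{n/\log n}\log n$. If $\al=1$, we assume that $x\PP(|X_0|>x)$ has a positive limit, and then $d_n\sim b_n\log\log n$ and $c_1(t)=1-t$.

As in \cite{SV}, the starting point is that the top of the spectrum is produced by short windows of frequencies. As in \cite{MRS}, one looks for frequencies which align the phases of the large entries. In order to reach the scale of the fluctuations we use an exact decomposition into windows, and we control all profiles in a window at once by an entropy inequality. This inequality is in the spirit of the mean-field bounds in \cite{Augeri,CD,Eldan}. The profile which is finally selected maximizes the $L^\al$-norm of an autocorrelation. For $\al=2$ this extremal problem was studied by Garsia, Rodemich and Rumsey \cite{GRR}, and it gives the constant in \cite{SV}.

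The paper is structured in the following way. Section 2 fixes notation and collects facts on regular variation. Section 3 contains the decomposition into frequency windows and the solution of the extremal problem. The case $1\le\al<2$ is treated in Section 4 and the case $\al<1$ in Section 5. The standard inequalities which we use are stated in the appendix.

\section{Preliminaries}
\subsection{Notation}
We write $\ell=\log n$, $X=X_0$ and $\T=\R/\Z$. The distance from $\theta$ to the nearest integer is $\|\theta\|_\T$. The letter $C$ denotes constants which do not depend on $n$ and may change from line to line. Convergence in distribution is written as $\limd$, and ``with high probability'' means with probability tending to one.

For functions, $\|\cdot\|$ is the $L^2(\R)$-norm and $\|\cdot\|_\al$ is the norm of $L^\al[0,1]$. The Fourier transform is $\widehat f(\xi)=(2\pi)^{-1/2}\int e^{-i\xi s}f(s)\,ds$. Let $\cS$ be the set of complex functions $f$ with $\|f\|=1$ which vanish outside $[0,1]$, and let $\cS_+$ consist of its non-negative elements. The autocorrelation of $f$ is
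\[
c_f(t)=\int f(s+t)\overline{f(s)}\,ds=\int e^{i\xi t}|\widehat f(\xi)|^2d\xi .
\]
For $f,g\in\cS$ we have $|c_f|\le c_{|f|}\le1$ and $|c_f-c_g|\le2\|f-g\|$. We put $\cH(R)=\{g\in\cS\cap H^1(\R):\|g'\|\le R\}$, and $\cC(R)$ is the set of $R$-Lipschitz characteristic functions. If $g\in\cH(R)$, then $|g|\in\cH(R)$ and $c_g\in\cC(R)$.

A bounded real function $k$ on $[0,1]$ is extended to an even function vanishing outside $[-1,1]$. We denote by $G_k$ the compact operator on $L^2[0,1]$ with kernel $k(s-s')$. Then $\|G_k\|\le2\|k\|_1$, and $\langle f,G_kf\rangle=2\int_0^1kc_f$ for real $f$.

Let $T(y)$ be the symmetric Toeplitz matrix with first row $(0,y_1,\ldots,y_{n-1})$. Its largest eigenvalue is
\begin{equation}\label{eq:var}
\lambda_{\max}(T(y))=\sup_{f\in\cS}2\re\sum_{k=1}^{n-1}y_kc_f(k/n).
\end{equation}
Indeed, the expression on the right is the integral over $s\in[0,1/n)$ of the quadratic form of $T(y)$ at the vector $(f(s+i/n))_{0\le i<n}$.

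\subsection{Regular Variation}
Throughout, $\PP(|X|>x)$ is regularly varying with index $-\al$, where $0<\al<2$. No balance condition on the two tails is needed. We set
\[
b_t=\inf\{x:\PP(|X|>x)\le1/t\},\qquad \mu_t(dx)=t\,\PP(|X|/b_t\in dx),\qquad \mu(dx)=\al x^{-\al-1}dx,
\]
both measures being taken on $(0,\infty)$. The following facts are consequences of Karamata's theorem and the Potter bounds (see \cite{BGT,Resnick}).

If $h$ is continuous and $|h(x)|\le C\min(x^2,x^r)$ for some $r<\al$, then
\begin{equation}\label{eq:kar}
\int h\,d\mu_t\to\int h\,d\mu\qquad\text{as }t\to\infty .
\end{equation}
This remains true if the first integral is restricted to intervals whose endpoints tend to $0$ and $\infty$. With $\kappa=1-\al/2$ and any fixed $p>0$ we have, for large $n$,
\begin{equation}\label{eq:potter}
\mu_n(x,\infty)\le Cx^{\kappa-2},\qquad \int_{(0,x]}y^2\mu_n(dy)\le Cx^{\kappa},\qquad \ell^{-p}\le x\le1 .
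\end{equation}
Finally,
\begin{equation}\label{eq:beta}
\beta_n:=b_n/b_{n/\ell}=\ell^{1/\al+o(1)}\qquad\text{and}\qquad \int h(\beta_nx)\,\mu_n(dx)=\ell\int h\,d\mu_{n/\ell}.
\end{equation}

\section{Autocorrelations of Functions on the Unit Interval}
In this section we first reduce suprema like (\ref{eq:var}) to modulations of smooth functions. Then we solve the extremal problem which selects the profile.

\subsection{Decomposition into Frequency Windows}
\begin{Lemma}\label{lem:loc}
Let $y$ be a real measure on $[0,1]$ with total variation at most $W$, where $W\ge1$. Let $0<\delta<1$, $\tau=1/(1+\delta)$ and $R\ge26\sqrt W\delta^{-3/2}$. Then
\[
\sup_{f\in\cS}2\re\int c_f(t)\,y(dt)\le\delta+\sup_{l\in\Z}\ \sup_{g\in\cH(R)}2\re\int e^{2\pi ilt}c_g(\tau t)\,y(dt).
\]
\end{Lemma}
\begin{proof}
Let $w(s)=\sqrt{2/\delta}\,\sin(\pi s/\delta)\one_{[0,\delta]}(s)$, so that $\|w\|=1$ and $\|w'\|=\pi/\delta$. For $f\in\cS$ define $f_\xi$ by $\widehat{f_\xi}(\omega)=\widehat w(\omega)\widehat f(\omega+\xi)$. This function is supported in $[0,1+\delta]$. Put $h_\xi=f_\xi/\|f_\xi\|$. By Fubini's theorem $\Pi(d\xi)=\|f_\xi\|^2d\xi$ is a probability measure, and
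\[
c_f(t)=\int e^{i\xi t}c_{h_\xi}(t)\,\Pi(d\xi),\qquad \int\|h_\xi'\|^2\,\Pi(d\xi)=\pi^2/\delta^2 .
\]
With $R_0=2\pi\sqrt W\delta^{-3/2}$, the set where $\|h'_\xi\|>R_0$ has $\Pi$-measure at most $\delta/(4W)$. The quantity $2\re\int e^{i\xi t}c_{h_\xi}(t)\,y(dt)$ is bounded by $2W$ in absolute value. Hence it is at least $2\re\int c_f\,dy-\delta$ for some $\xi$ with $\|h'_\xi\|\le R_0$.

Write this $\xi$ as $2\pi l+\omega$ with $|\omega|\le\pi$ and set $g(s)=\tau^{-1/2}e^{i\omega s/\tau}h_\xi(s/\tau)$. Then $g\in\cS$, $\|g'\|\le2(R_0+\pi)\le R$ and $c_g(\tau t)=e^{i\omega t}c_{h_\xi}(t)$.
\end{proof}

The next lemma shows that the supremum over all profiles in a window costs only a logarithmic factor.

\begin{Lemma}\label{lem:max}
Let $d_1,\ldots,d_M$ be complex martingale differences with $|d_j|\le x_j$, where $x_j$ and $u_j\in[0,1]$ are deterministic. For $R\ge1$ and a finite non-empty set $\Xi\subset\R$,
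\[
\E\max_{\xi\in\Xi}\sup_{c\in\cC(R)}\Big|\sum_{j=1}^Md_je^{i\xi u_j}c(u_j)\Big|\le C\Big(\log(2MR|\Xi|)\sum_{j=1}^Mx_j^2\Big)^{1/2}.
\]
\end{Lemma}
\begin{proof}
Let $x^2=\sum x_j^2$ and $P(\omega)=\sum d_je^{i\omega u_j}$. Then $|P|$ and $|P'|$ are at most $\sqrt Mx$. If $c$ is the characteristic function of $\sigma$, the sum in question equals $\int P(\xi+\omega)\,\sigma(d\omega)$, and
\[
\sigma(|\omega|>2/h)\le h^{-1}\int_{-h}^h(1-c(t))\,dt\le Rh .
\]
Take $h=1/(R\sqrt M)$. The modulus of the sum is then at most $2x$ plus the maximum of $|P(\xi+\omega)|$ over a grid of mesh $M^{-1/2}$ in $|\omega|\le2R\sqrt M$. By Azuma's inequality the real and imaginary parts of each $P(\omega)$ are subgaussian with parameter $x$. This gives the claim.
\end{proof}

We shall also apply the lemma to centered sums of independent random variables and to compensated Poisson sums. In both cases we first symmetrize with independent signs and then condition on the summands. (The difference of two independent Poisson processes with the same intensity is a Poisson process of twice that intensity with independent signs.) By the inequalities of Cauchy--Schwarz and Jensen, the bound then holds with $\sum x_j^2$ replaced by its mean and with $M$ replaced by one plus the mean number of non-zero summands.

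\subsection{The Extremal Problem}
Define
\[
K_\al=\sup_{f\in\cS_+}\|c_f\|_\al .
\]
The choice $f=\one_{[0,1]}$ shows that $K_\al^\al\ge1/(\al+1)$.

\begin{Theorem}\label{thm:ext}
For $1\le\al\le2$ there is exactly one maximizer $f_\al\in\cS_+$, and every maximizing sequence in $\cS_+$ converges to it in $L^2$. On $[0,1]$ the function $f_\al$ is symmetric about $1/2$, non-decreasing on $[0,1/2]$, and satisfies $1/2\le f_\al^2\le3/2$. Its autocorrelation $c_\al:=c_{f_\al}$ is Lipschitz and non-increasing on $[0,1]$. The largest eigenvalue of $G_{c_\al^{\al-1}}$ is simple, equals $2K_\al^\al$ and has the eigenfunction $f_\al$. Moreover, $c_1(t)=1-t$ on $[0,1]$.
\end{Theorem}
\begin{proof}
For $\al=1$ everything follows from $\|c_f\|_1=\frac12(\int f)^2$. So let $\al>1$.

\medskip\noindent\textbf{Step 1}: We show that maximizing sequences $(f_n)$ are relatively compact. Put $c_n=c_{f_n}$ and $k_n=c_n^{\al-1}$ in this step. Lemma \ref{lem:loc} with $y(dt)=k_n(t)dt$ and $W=1$ gives functions $\tilde c_n(t)=e^{2\pi il_nt}c_{g_n}(\tau t)$ with $g_n\in\cH(R)$ and
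\[
\re\int_0^1k_n\tilde c_n\ge\|c_n\|_\al^\al-\delta,\qquad\|\tilde c_n\|_\al\le\tau^{-1/\al}K_\al .
\]
By H\"older's inequality, $\|c_n+\tilde c_n\|_\al\ge2K_\al-C\delta-o(1)$. Let $0<\vep<1/20$. Since $L^\al$ is uniformly convex, we get $\|c_n-\tilde c_n\|_\al\le\vep$ for small $\delta$ and large $n$. As $\int_0^1c_n\ge\|c_n\|_\al^\al$, it follows that $|\int_0^1\tilde c_n|\ge1/4$. Integration by parts now bounds $|l_n|$ in terms of $\delta$. Thus $(c_n)$ is eventually within $\vep$ of a compact set, and so it is relatively compact in $L^\al$.

Along a subsequence, $k_n\to k$ in $L^{\al/(\al-1)}$ and $f_n\to f$ weakly. Since $G_{k_n}\to G_k$ in norm and $G_k$ is compact,
\[
2K_\al^\al=\lim\langle f_n,G_{k_n}f_n\rangle=\langle f,G_kf\rangle\le2K_\al^\al\|f\|^2 .
\]
Hence $\|f\|=1$, the convergence is strong and $f$ is a maximizer.

\medskip\noindent\textbf{Step 2}: Next we describe an arbitrary maximizer $f$. Put $k=c_f^{\al-1}$ and $\lambda=2K_\al^\al$. By H\"older's inequality $\lambda$ is the largest eigenvalue of $G_k$, and $G_kf=\lambda f$. The kernel is continuous, non-negative and positive near the diagonal. If $h$ is a real eigenfunction for $\lambda$, then so is $|h|$, and the zero set of $|h|$ is both open and closed in $[0,1]$. Hence $\lambda$ is simple, and $f$ is continuous, positive and symmetric about $1/2$.

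Let a star denote the symmetric decreasing rearrangement, centered at $1/2$ for functions on $[0,1]$ and at $0$ for $k$. The inequalities of Riesz and H\"older give $\lambda=\langle f,G_kf\rangle\le\langle f^*,G_{k^*}f^*\rangle\le\lambda$. Write $f=a+h$ on $[0,1]$ with $a=\min f>0$, so that $f^*=a+h^*$. After expanding, Riesz's inequality applies to each term, and so each term is unchanged. In particular $\int(1-|t|)k=\int(1-|t|)k^*$, which forces $k=k^*$. Consequently $G_k$ preserves the cone of symmetric decreasing functions. Since $f$ is the limit of the normalized functions $(G_k+\lambda)^m\one_{[0,1]}$, it belongs to this cone.

H\"older's inequality in the equation $\lambda f=G_kf$ gives
\[
f\le\lambda^{-1/\al}\le((\al+1)/2)^{1/\al}\le\sqrt{3/2}.
\]
For the lower bound let $h=f\one_{[\vep,1]}$ and $e=\int_0^\vep f^2$. By scaling, $\|c_h\|_\al\le(1-\vep)^{1/\al}K_\al(1-e)$. Therefore
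\[
\lambda(1-2e)\le\langle h,G_kh\rangle\le\lambda(1-\vep)^{1/\al}(1-e).
\]
Letting $\vep\to0$ we obtain $f(0)^2\ge1/\al\ge1/2$. As $f$ is bounded and of bounded variation, $c_f$ is Lipschitz.

\medskip\noindent\textbf{Step 3}: Suppose that $f\ne g$ are maximizers. Let $\vartheta$ be the angle between them and put $x=\al-1$. We derive a lower bound for the distance between $c_f$ and $c_g$.

Let $h\in L^2[0,1]$ be real and symmetric about $1/2$ with $\int h=0$. Its primitive $H$ vanishes at $1/2$ and outside $(0,1)$, so Wirtinger's inequality gives $\|H\|\le\|h\|/(2\pi)$. Thus
\[
\langle h,G_{\one_{[0,r]}}h\rangle=\int h(s)\big(H(s+r)-H(s-r)\big)ds\le\|h\|^2/\pi .
\]
The function $k=c_f^x$ is a probability mixture of the indicators $\one_{[0,r]}$. By the min-max principle, the second eigenvalue of $G_k$ on symmetric functions is at most $1/\pi$. Hence $2\int_0^1c_f^xc_g\le\lambda\cos^2\vartheta+\pi^{-1}\sin^2\vartheta$. Adding the same inequality with $f$ and $g$ interchanged, we find
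\begin{equation}\label{eq:gap}
\int_0^1(c_f^x-c_g^x)(c_f-c_g)\ge2\Big(\frac1{2+x}-\frac1{2\pi}\Big)\sin^2\vartheta .
\end{equation}

\medskip\noindent\textbf{Step 4}: We show that (\ref{eq:gap}) is impossible. The functions $u=(f+g)/\|f+g\|$ and $v=(f-g)/\|f-g\|$ are orthonormal. With $u_t=\frac12(u(\cdot+t)+u(\cdot-t))\one_{[0,1]}$ we have $c_f(t)-c_g(t)=2\sin\vartheta\,\langle u_t,v\rangle$. Bessel's inequality and the symmetry of $u$ give
\[
(c_f(t)-c_g(t))^2\le4V(t)\sin^2\vartheta,\qquad V(t)=\frac12\int_t^1u^2+\frac12c_u(2t)-c_u(t)^2 .
\]
Let $\underline c=\min(c_f,c_g)$. From (\ref{eq:gap}), the mean value theorem and H\"older's inequality we get
\begin{equation}\label{eq:num}
\frac1{2+x}-\frac1{2\pi}\le2x\int_0^1\underline c^{\,x-1}V\le2x\Big(\int_0^1V\Big)^x\Big(\int_0^1V/\underline c\Big)^{1-x}.
\end{equation}

Integrating $(\sqrt{3/2}-f)(f-\sqrt{1/2})\ge0$ shows that $(\int f)^2\ge(2+\sqrt3)/4$, and the same holds for $g$. Hence $z:=(\int u)^2\ge0.933$. Let $F$ be the distribution function with density $u/\sqrt z$. It is symmetric and convex on $[0,1/2]$, so $F(s)(1-F(s))\le s(1-s)$. Consequently
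\[
\int_0^1(1-t)c_u(t)\,dt=\frac z2\Big(1-2\int_0^1F(1-F)\Big)\ge\frac z3,
\]
and $\int_0^1c_u^2\ge z^2/3$ by the Cauchy--Schwarz inequality. It follows that
\[
\int_0^1V\le\frac14+\frac z8-\frac{z^2}3<0.077 .
\]
Any two values of $f$ on $[0,1]$ have ratio at most $\sqrt3$. For $t\le1/2$ this gives $c_f(t)\ge c_f(1/2)\ge\sqrt3/4$, and likewise for $g$. For $t\ge1/2$ we have $c_u(2t)=0$, $\int_t^1u^2\le1-t$ and $\underline c(t),c_u(t)\ge(1-t)/2$. So there $V/\underline c\le1-(1-t)/2$. Altogether
\[
\int_0^1V/\underline c\le\frac4{\sqrt3}\cdot0.077+\frac7{16}<0.62 .
\]
Since $0.62/0.077>e^{2.08}$, multiplying (\ref{eq:num}) by $e^{0.6x}$ yields
\[
\Big(\frac1{2+x}-\frac1{2\pi}\Big)e^{0.6x}\le1.24\,xe^{-1.48x}\le\frac{1.24}{1.48\,e}<0.31 .
\]
The left-hand side has logarithmic derivative at most $0.6-2/\pi<0$ on $[0,1]$, and it exceeds $0.317$ at $x=1$. This contradiction proves uniqueness. Convergence of all maximizing sequences now follows from Step 1.
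\end{proof}

\section{Entries with Index between One and Two}
In this section we assume that one of the following conditions holds:
\begin{enumerate}[(A)]
\item $1<\al<2$ and $\E X=0$;
\item $\al=1$, $x\PP(|X|>x)$ has a limit in $(0,\infty)$, and $\sup_x|\E[X;|X|\le x]|<\infty$.
\end{enumerate}
In both cases
\begin{equation}\label{eq:center}
n\,\E[X;|X|\le b_n]=O(b_n).
\end{equation}

\subsection{Expansion of the Extreme Eigenvalues}
Let $\psi(y)=\log\int_0^1e^{y\cos2\pi\varphi}d\varphi$ be the logarithm of the modified Bessel function $I_0$, and put $\chi(y)=y\psi'(y)-\psi(y)$. For measurable $c:[0,1]\to[0,1]$ and $\beta>0$ define
\[
\Psi_n(c,\beta)=\frac1\beta\Big(\ell+\int_0^1\!\!\int_{(0,1]}\psi(2\beta xc(t))\,\mu_n(dx)\,dt\Big),\qquad N_n(c)=\inf_{\beta>0}\Psi_n(c,\beta).
\]
The centering constants are
\[
D_n=\sup_{f\in\cS_+}N_n(c_f),\qquad d_n=b_nD_n .
\]
For $1<\al<2$ we also put
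\[
J_\al=\al\int_0^\infty\psi(x)x^{-\al-1}dx,\qquad C_\al=2\al(\al-1)^{1/\al-1}J_\al^{1/\al}.
\]
The following theorem is our main result.

\begin{Theorem}\label{thm:main}
Assume (A) or (B). Then each of $\lambda_{\max}(T_n)$, $-\lambda_{\min}(T_n)$ and $\|T_n\|$ equals $d_n+b_nZ_n+o_P(b_n)$, where
\[
Z_n=\frac2{b_n}\sum_{k=1}^{n-1}c_\al(k/n)\big(|X_k|-\E[|X|;|X|\le b_n]\big).
\]
In particular $(\|T_n\|-d_n)/b_n\limd Z$, where
\[
\log\E e^{izZ}=\int_0^1\!\!\int_0^\infty\big(e^{2izxc_\al(t)}-1-2izxc_\al(t)\one_{\{x\le1\}}\big)\mu(dx)\,dt .
\]
Thus $Z$ is totally skewed $\al$-stable with L\'evy measure $(2K_\al)^\al\mu$. Moreover,
\[
d_n\sim C_\al K_\al\,b_{n/\log n}\log n\quad\text{under (A)},\qquad d_n\sim b_n\log\log n\quad\text{under (B)},
\]
and $\|T_n\|/d_n\to1$ in probability.
\end{Theorem}

For tails which are close to a power, for instance those of stable laws, the centering takes a simple form.

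\begin{Corollary}\label{cor:power}
Suppose in addition that $\PP(|X|>x)=c_Xx^{-\al}(1+O(x^{-r}))$ for some $c_X,r>0$. Then
\[
\frac{\|T_n\|}{(c_Xn)^{1/\al}}-C_\al K_\al(\log n)^{1-1/\al}\quad(\al>1),\qquad\qquad\frac{\|T_n\|}{c_Xn}-\log\log n\quad(\al=1)
\]
converge in distribution to a translate of $Z$. For $\al>1$ the limit is $Z-\E Z$.
\end{Corollary}

The proofs are given in Section \ref{sec:proof}. Before that we study the functional $N_n$ and the large entries of the matrix.

\subsection{Properties of the Centering}
Put $A_n=C_\al\ell/\beta_n$ under (A) and $A_n=2\log\ell$ under (B), and let $J'=\int\chi\,d\mu$.

\begin{Lemma}\label{lem:N}
\begin{enumerate}[(i)]
\item Uniformly in $c$ we have $N_n(c)=A_n(\|c\|_\al+o(1))$. Hence $D_n\sim K_\al A_n$.
\item For each $\vep>0$, uniformly in $\|c\|_\al\ge\vep$, the infimum defining $N_n(c)$ is attained at
\[
\beta(c)=(1+o(1))\,\beta_n\,(J')^{-1/\al}/(2\|c\|_\al).
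\]
\item There is a constant $C_0$ with the following property. For every $\vep>0$ there is $\vep'>0$ such that, for large $n$ and every $f\in\cS_+$ with $N_n(c_f)\ge(1-\vep')D_n$, some $g\in\cS_+$ has total variation at most $C_0$ and satisfies
\[
\|g-f_\al\|\le\vep,\qquad N_n(c_g)\ge N_n(c_f)+A_n\|f-g\|^2/C_0 .
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\|c\|_\al\ge\vep$. Since $\chi$ increases from $0$ to $\infty$, the unique minimizer $\beta=\beta(c)$ solves
\[
\int_0^1\!\!\int_{(0,1]}\chi(2\beta xc(t))\,\mu_n(dx)\,dt=\ell .
\]
By (\ref{eq:kar}), (\ref{eq:beta}) and monotonicity, for $\beta=s\beta_n$ the left-hand side is $\ell\,(J'(2s\|c\|_\al)^\al+o(1))$, uniformly in $c$ and in bounded $s$. This proves (ii). Define
\[
k_c(t)=\int_{(0,1]}2x\,\psi'(2\beta(c)xc(t))\,\mu_n(dx).
\]
The tangent inequality $\psi(y')\ge y'\psi'(y)-\chi(y)$, with equality for $y'=y$, gives
\begin{equation}\label{eq:sub}
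N_n(c)=\int_0^1k_c\,c\qquad\text{and}\qquad N_n(c')\ge\int_0^1k_c\,c'\quad\text{for all }c'.
\end{equation}
Under (A) we have $\int x\psi'(yx)\mu(dx)=\al J_\al y^{\al-1}$ and $J'=(\al-1)J_\al$. Together with (ii) this shows that $k_c/A_n=(c/\|c\|_\al)^{\al-1}+o(1)$ uniformly. Under (B) we have $\beta_n\sim\ell$ and $\int_{(1,\beta_n]}x\,\mu_{n/\ell}(dx)\sim\log\ell$. Since $\psi'$ increases to $1$, we get $k_c/A_n\le1+o(1)$, and $k_c/A_n\to1$ uniformly where $c$ is bounded away from zero. In both cases (i) follows for $\|c\|_\al\ge\vep$. The remaining $c$ are covered by $N_n(c)\le N_n(\max(c,\vep))$.

As to (iii), let $\vep'$ be small and $n$ large. By (i) and Theorem \ref{thm:ext}, $f$ is as close to $f_\al$ as we wish. Hence $k=k_{c_f}/A_n$ is bounded by a constant and close in $L^1$ to $k_*=(c_\al/K_\al)^{\al-1}$. The largest eigenvalue $2K_\al$ of the compact operator $G_{k_*}$ is simple. So the largest eigenvalue $\lambda$ of $G_k$ is simple, is at least $K_\al$, and is separated from the rest of the spectrum by a fixed gap $\gamma_0>0$. Its eigenfunction $g\in\cS_+$ is close to $f_\al$. By (\ref{eq:sub}) and $\langle f,g\rangle\ge0$,
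\[
N_n(c_g)-N_n(c_f)\ge\frac{A_n}2\big(\lambda-\langle f,G_kf\rangle\big)\ge\frac{\gamma_0A_n}2\big(1-\langle f,g\rangle^2\big)\ge\frac{\gamma_0A_n}4\|f-g\|^2 .
\]
Finally, let $\Delta g=g(\cdot+h)-g$. From $\lambda g=\one_{[0,1]}\,(k*g)$ we obtain, with norms in $L^1(\R)$,
\[
\lambda\|\Delta g\|_{L^1}\le C|h|+\|\Delta k_*\|_{L^1}\|g\|_{L^1}+\|k-k_*\|_{L^1}\|\Delta g\|_{L^1}.
\]
The function $k_*$ has bounded variation, and the last term can be absorbed on the left. Thus $\|\Delta g\|_{L^1}\le C|h|$, which bounds the total variation of $g$.
\end{proof}

From now on we fix $S>1$ so large that $(J')^{-1/\al}/(2z)\in(1/S,S)$ for all $z\in[K_\al/4,1]$, and we write $I_n=[\beta_n/S,S\beta_n]$.

\subsection{The Large Entries}
We use the parameters
\[
\eta=\ell^{-3/\kappa},\qquad W=\eta^{-2},\qquad\delta=\frac1{W\ell},\qquad\tau=\frac1{1+\delta},\qquad R=W^2\ell^2,\qquad H=\lceil WR\ell\rceil .
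\]
Thus $W$, $R$ and $H$ are at most $\ell^C$. We also need the threshold $\zeta=\exp(-(\log\ell)^{1/3})$, which is much larger than $\eta$, and $m_n=\int_{(\zeta,1]}x\,\mu_n(dx)$. Under (A) we have $m_n\le\ell^{o(1)}$, and under (B) we have $m_n\le C(\log\ell)^{1/3}$. Hence in both cases
\begin{equation}\label{eq:zeta}
(1+m_n)^2=o(A_n),\qquad\zeta^\kappa\log\ell\to0,\qquad\mu_n(\zeta,\infty)\log\ell=o(\beta_n).
\end{equation}

Let $Y_k=X_k/b_n$, $e_n=\E[Y_1;|Y_1|\le\eta]$ and $Y'_k=Y_k\one_{\{|Y_k|>\eta\}}+e_n$. The variables $Y_k-Y_k'$ are centered. By (\ref{eq:var}), Lemma \ref{lem:max} and (\ref{eq:potter}),
\[
\E\|T(Y-Y')\|\le2\,\E\sup_{|\xi|\le\pi n}\Big|\sum_{k=1}^{n-1}(Y_k-Y'_k)e^{i\xi k/n}\Big|\le C(\eta^\kappa\ell)^{1/2}\to0 .
\]
As $Y_0\to0$, we conclude that
\begin{equation}\label{eq:trunc}
\lambda_{\max}(T_n)/b_n=\lambda_{\max}(T(Y'))+o_P(1).
\end{equation}
By (\ref{eq:potter}) and (\ref{eq:center}), both $\mu_n(\eta,\infty)$ and $n|e_n|$ are $o(W)$. Furthermore, $\sum_k|Y_k|\one_{\{|Y_k|>1\}}$ is tight. So $\sum_k|Y_k'|\le W$ with high probability.

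Let $\mathcal P=\{(y_j,U_j):j\le M\}$ be a Poisson process on $\{|y|>\eta\}\times[0,1]$ with intensity $n\PP(Y_1\in dy)\,dt$, and put $a_j=|y_j|$. Let $L=\lfloor(n-1)/H\rfloor$, let $\rho_j$ be independent and uniform on $\{1,\ldots,L\}$, and set
\[
k_j=L\lfloor HU_j\rfloor+\rho_j,\qquad\text{so that}\qquad|k_j/n-U_j|\le2/H .
\]
The $k_j$ are uniform on $\{1,\ldots,HL\}$. By the usual Poisson approximation, the total variation distance between $\{(k_j,y_j)\}$ and $\{(k,Y_k):1\le k<n,\ |Y_k|>\eta\}$ is at most $C(W^2+WH)/n$. We couple the two processes so that they coincide with high probability. We may also work on the event that $M\le W$ and $\sum a_j\le W$.

For a characteristic function $c$ and $f\in\cS_+$ define
\[
\Lambda(c,\beta)=\sum_j\psi\big(2\beta a_j|c(\tau U_j)|\big),\qquad
B(f)=2\sum_{a_j>\zeta}a_jc_f(\tau U_j)-2m_n\int_0^1c_f(\tau t)\,dt .
\]

\begin{Proposition}\label{prop:exp}
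\begin{enumerate}[(i)]
\item Uniformly in $\beta\in I_n$ and in $f\in\cS_+$ with $c_f\in\cC(R)$,
\[
\beta^{-1}\big(\ell+\Lambda(c_f,\beta)\big)=\Psi_n(c_f,\beta)+B(f)+o_P(1).
\]
\item If deterministic $g_n\in\cS_+$ have total variation at most $C_0$ and converge to $f_\al$, then $B(g_n)=B(f_\al)+o_P(1)$. Moreover, $B(f_\al)=Z_n+o_P(1)$.
\item We have $\sup_{f\in\cS_+}|B(f)|=o_P(\sqrt{A_n})$ and
\[
\sup_{f\in\cS_+}\big(N_n(c_f)+B(f)\big)\le D_n+B(f_\al)+o_P(1).
\]
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) Since $\psi(y)\le y^2/4$, replacing $c_f(t)$ by $c_f(\tau t)$ in $\Psi_n$ changes it by $O(\delta\beta_n)$, and the range $x\le\eta$ contributes $O(\beta_n\eta^\kappa)$. Both terms tend to zero. For $x>\zeta$ and $a_j>\zeta$ we replace $\psi(y)$ by $y$. This produces $B(f)$. By (\ref{eq:psi}) and (\ref{eq:zeta}) the error is $O_P(\mu_n(\zeta,\infty)\log\ell/\beta_n)=o_P(1)$.

It remains to bound the compensated Poisson sum
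\[
E(f,\beta)=\sum_{a_j\le\zeta}\beta^{-1}\psi(2\beta a_jc_f(\tau U_j))-\E\sum_{a_j\le\zeta}\beta^{-1}\psi(2\beta a_jc_f(\tau U_j)).
\]
The map $z\mapsto\beta^{-1}\psi(2\beta z)$ is $2$-Lipschitz and vanishes at zero. Symmetrization, the contraction principle and Lemma \ref{lem:max} therefore give, for each $\beta$,
\[
\E\sup_f|E(f,\beta)|\le C(\zeta^\kappa\log\ell)^{1/2}.
\]
The derivative of $E$ with respect to $\log\beta$ has the same form, with the Lipschitz function $\chi$ in place of $\psi$. So it obeys the same bound. Integrating it over $I_n$, which has logarithmic length $2\log S$, we obtain $\E\sup_{f,\beta}|E(f,\beta)|\to0$.

(ii) Let $g\in\cS_+$ have total variation at most $C_0$ and $\|g-f_\al\|\le\vep$. The points with $a_j>1$ contribute at most $4\vep\sum_{a_j>1}a_j$ to $|B(g)-B(f_\al)|$, and this sum is tight. The rest of $B(g)$ equals $\int\widetilde B(\xi)|\widehat g(\xi)|^2d\xi$, where
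\[
\widetilde B(\xi)=2\sum_{\zeta<a_j\le1}a_je^{i\xi\tau U_j}-2m_n\int_0^1e^{i\xi\tau t}dt
\]
is the Fourier transform of a compensated Poisson noise. By (\ref{eq:potter}), $\E|\widetilde B(\xi)|^2\le C$. Moreover, $\big||\widehat g(\xi)|^2-|\widehat{f_\al}(\xi)|^2\big|\le C\min(\vep,\xi^{-2})$. Taking the supremum over all such $g$, we obtain
\begin{equation}\label{eq:equi}
\lim_{\vep\to0}\limsup_{n\to\infty}\PP\Big(\sup_g|B(g)-B(f_\al)|>z\Big)=0\qquad\text{for all }z>0 .
\end{equation}
This proves the first claim. For the second, the centered terms of $Z_n$ with $|Y_k|\le\zeta$ have total variance $O(\zeta^\kappa)$. Since $c_\al$ is Lipschitz, the remaining part differs from $B(f_\al)$ by $O(W\delta+W/H)$.

(iii) Let $B^*=2\sum_{a_j>\zeta}a_j+2m_n$. Then $B^*=O_P(1+m_n)=o_P(\sqrt{A_n})$, $|B(f)|\le B^*$ and $|B(f)-B(g)|\le2B^*\|f-g\|$. Take $\vep$ and $\vep'$ as in Lemma \ref{lem:N}(iii). With high probability, all $f$ with $N_n(c_f)<(1-\vep')D_n$ satisfy $N_n(c_f)+B(f)\le D_n+B(f_\al)$. For any other $f$, the function $g$ of that lemma gives
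\[
N_n(c_f)+B(f)\le D_n+B(g)+2B^*\|f-g\|-\frac{A_n}{C_0}\|f-g\|^2\le D_n+B(g)+\frac{C_0(B^*)^2}{A_n}.
\]
Now use (\ref{eq:equi}).
\end{proof}

For a vector of phases $\varphi\in\T^M$ put
\[
q(c,\varphi)=2\re\sum_ja_je^{2\pi i\varphi_j}c(\tau U_j).
\]
If $\varphi$ is uniformly distributed, the logarithm of the moment generating function of $q(c,\cdot)$ is $\Lambda(c,\cdot)$. The next lemma shows that a supremum over $c$ can be moved outside the expectation.

\begin{Lemma}\label{lem:ent}
Uniformly in $\beta\in I_n$ and in non-empty $\mathcal D\subset\cC(R)$,
\[
\log\int_{\T^M}\sup_{c\in\mathcal D}e^{\beta q(c,\varphi)}\,d\varphi\le\sup_{c\in\mathcal D}\Lambda(c,\beta)+o_P(\beta_n).
\]
\end{Lemma}
\begin{proof}
Fix $\mathcal P$. Let $\widetilde\E$ be the expectation under the probability density on $\T^M$ which is proportional to the integrand. Let $p_j$ be the conditional density of $\varphi_j$ given $\varphi_1,\ldots,\varphi_{j-1}$, and put
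\[
z_j=\int_\T e^{2\pi is}p_j(s)\,ds,\qquad h_j=\int_\T p_j\log p_j\ge0 .
\]
By the chain rule for entropy, the left-hand side of the claim equals $\widetilde\E[\beta\sup_cq(c,\varphi)-\sum_jh_j]$.

For $w\in\mathbb C$, Jensen's inequality gives $\re(wz_j)\le\psi(|w|)+h_j$. We use this with $w=2\beta a_jc(\tau U_j)$ if $a_j\le\zeta$. If $a_j>\zeta$, we use $|w|\le\psi(|w|)+C\log(2+|w|)$ instead. For every $c$ and $\varphi$ we obtain
\[
\beta q(c,\varphi)-\sum_jh_j\le\Lambda(c,\beta)+C\,\#\{j:a_j>\zeta\}\log\ell+2\beta\Big|\sum_{a_j\le\zeta}a_j(e^{2\pi i\varphi_j}-z_j)c(\tau U_j)\Big| .
\]
The variables $e^{2\pi i\varphi_j}-z_j$ are martingale differences under $\widetilde\E$. By Lemma \ref{lem:max}, the expected supremum of the last term over $c$ is at most $C\beta(\log\ell\sum_{a_j\le\zeta}a_j^2)^{1/2}$. Both error terms are $o_P(\beta_n)$ by (\ref{eq:potter}) and (\ref{eq:zeta}).
\end{proof}

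It remains to compare the phases which actually occur with uniform ones. For $\theta\in\T$ define $\varphi(\theta)\in\T^M$ by $a_je^{2\pi i\varphi_j(\theta)}=y_je^{2\pi ik_j\theta}$. We divide $\T^M$ into $H^M$ cubic cells of side $1/H$. On each cell, $q(c,\cdot)$ varies by at most $4\pi W/H=o(1)$. For $r\in\{1,2\}$ we call $\theta\in\T^r$ \emph{generic} if
\[
\|h\cdot\theta\|_\T\ge H^9/L\qquad\text{for all }h\in\Z^r\text{ with }0<|h|_\infty\le H^3 .
\]

\begin{Lemma}\label{lem:gen}
\begin{enumerate}[(i)]
\item The non-generic points of $\T^r$ have measure at most $\ell^C/n$. At most $\ell^C$ of the points $l/n$, $0\le l<n$, are non-generic.
\item Conditionally on $\mathcal P$, for generic $\theta$ the vector $\varphi(\theta)$ falls into any given cell with probability $(1+o(1))H^{-M}$. For generic $(\theta,\theta')$ the pair $(\varphi(\theta),\varphi(\theta'))$ falls into any given pair of cells with probability $(1+o(1))H^{-2M}$. The errors are uniform.
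\item Uniformly in generic $\theta\in\T$ and $c\in\cC(R)$,
\[
2\re\sum_{k=1}^{n-1}Y'_ke^{2\pi ik\theta}c(\tau k/n)=q(c,\varphi(\theta))+o(1).
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Each $h$ excludes a set of measure $2H^9/L\le\ell^C/n$, and for $r=1$ this set consists of $|h|$ intervals. This gives (i).

For generic $\theta\in\T^r$ we have $|\sum_{\rho\le L}e^{2\pi i\rho h\cdot\theta}|\le L/H^9$. By (\ref{eq:ETK}), the points $\rho\theta$, $\rho\le L$, have discrepancy $O(H^{-3})$. So they fall into any cube of side $1/H$ with frequency $H^{-r}(1+O(1/H))$. Given $\mathcal P$, the phase $\varphi_j(\theta)$ is a fixed translate of $\rho_j\theta$, and the $\rho_j$ are independent. Since $M/H\to0$, we get (ii).

In (iii), summation by parts bounds the contribution of $e_n$ by $C|e_n|R/\|\theta\|_\T\le CWR/H^9$. Replacing $k_j/n$ by $U_j$ in the argument of $c$ costs $O(WR/H)$.
\end{proof}

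\subsection{Proof of the Expansion}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $V_n=D_n+B(f_\al)$. We show that $\lambda_{\max}(T(Y'))=V_n+o_P(1)$. By (\ref{eq:var}) and Lemma \ref{lem:loc},
\begin{equation}\label{eq:upper}
\lambda_{\max}(T(Y'))\le\delta+\max_{0\le l<n}\sup_{g\in\cH(R)}2\re\sum_{k=1}^{n-1}Y_k'e^{2\pi ikl/n}c_g(\tau k/n).
\end{equation}

\medskip\noindent\textbf{Step 1}: We first bound the terms in (\ref{eq:upper}) for which $l/n$ is not generic. With $Y_k''=Y_k\one_{\{\eta<|Y_k|\le\zeta\}}$ we have
\[
Y'_k=Y_k\one_{\{|Y_k|>\zeta\}}+(Y''_k-\E Y''_k)+\E[Y_1;|Y_1|\le\zeta].
\]
By the triangle inequality and (\ref{eq:center}), the first and the last summand contribute $O_P(1+m_n)$. There are at most $\ell^C$ relevant values of $l$, and the mean number of non-zero $Y''_k$ is at most $W$. So Lemma \ref{lem:max} bounds the contribution of the middle summand by $O_P((\zeta^\kappa\log\ell)^{1/2})$. The total is $o_P(A_n)$, which is smaller than $V_n$ with high probability.

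\medskip\noindent\textbf{Step 2}: Now we turn to generic $l/n$. Let $\mathcal B\subset I_n$ be a grid of mesh $\ell^{-2}$ on the logarithmic scale. On $I_n$ the derivative of $\Psi_n(c,\beta)$ with respect to $\log\beta$ is $O(\ell)$, uniformly in $c$. Hence we can assign to each $g\in\cH(R)$ a deterministic $\beta_g\in\mathcal B$ with
\[
\Psi_n(c_{|g|},\beta_g)\le\max\big(N_n(c_{|g|}),\tfrac23D_n\big)+o(1).
\]
Indeed, if $\|c_{|g|}\|_\al\ge K_\al/4$, this follows from Lemma \ref{lem:N}(ii). Otherwise we apply parts (i) and (ii) of that lemma to the larger function $\max(c_{|g|},K_\al/4)$, whose norm lies in $[K_\al/4,K_\al/2]$.

Since $\Lambda(c_g,\beta)\le\Lambda(c_{|g|},\beta)$, parts (i) and (iii) of Proposition \ref{prop:exp} give
\[
\Lambda(c_g,\beta_g)\le\beta_gV_n-\ell+o_P(\beta_n)\qquad\text{uniformly in }g\in\cH(R).
\]
For each $\beta\in\mathcal B$ we apply Lemma \ref{lem:ent} to $\mathcal D=\{c_g:\beta_g=\beta\}$, followed by Markov's inequality. It follows that, for $\vep>0$, the set of $\varphi\in\T^M$ with $\sup_gq(c_g,\varphi)>V_n+\vep$ has measure at most
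\[
|\mathcal B|\,n^{-1}\exp\big(-\vep\beta_n/S+o_P(\beta_n)\big)=o_P(1/n).
\]
If $\sup_gq(c_g,\varphi(l/n))>V_n+2\vep$, then the whole cell of $\varphi(l/n)$ lies in this set. By Lemma \ref{lem:gen}(ii) and a union bound, with high probability this happens for no generic $l/n$. Together with Lemma \ref{lem:gen}(iii) and Step 1 we obtain $\lambda_{\max}(T(Y'))\le V_n+o_P(1)$.

\medskip\noindent\textbf{Step 3}: For the lower bound we construct a sufficiently large set of favorable phases. By Lemma \ref{lem:N}(iii) there are deterministic $g_n\in\cS_+$ with total variation at most $C_0$ such that $g_n\to f_\al$ and $N_n(c_{g_n})\ge D_n-1/n$. The functions $c=c_{g_n}$ are uniformly Lipschitz. Put $x_j=2a_jc(\tau U_j)$ and $\Lambda(\beta)=\Lambda(c,\beta)=\sum_j\psi(\beta x_j)$.

By (\ref{eq:kar}) and (\ref{eq:beta}), for fixed $s>0$ the Poisson sum $\sum_j\chi(s\beta_nx_j)$ has mean $\ell\,(J'(2sK_\al)^\al+o(1))$ and variance $O(\ell)$. Fix $\gamma\in(1/2,1/\al)$. With high probability there is therefore a $\beta\in I_n$ with
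\[
\beta\Lambda'(\beta)-\Lambda(\beta)=\sum_j\chi(\beta x_j)=\ell-\ell^\gamma .
\]
By (\ref{eq:psi}), $\beta^2\Lambda''(\beta)\le C\sum_j\min(1,\beta_n^2a_j^2)=O_P(\ell)$.

Under the density $e^{\beta q(c,\varphi)-\Lambda(\beta)}$ the variable $q(c,\varphi)$ has mean $\Lambda'(\beta)$ and variance $\Lambda''(\beta)$. Let $\mathcal A$ be the union of the cells which meet the set $\{|q(c,\cdot)-\Lambda'(\beta)|\le2\Lambda''(\beta)^{1/2}\}$. By Chebyshev's inequality its Lebesgue measure $p$ satisfies, with high probability,
\[
p\ge\tfrac34\exp\big(\Lambda(\beta)-\beta\Lambda'(\beta)-2\beta\Lambda''(\beta)^{1/2}\big)\ge n^{-1}\exp(\ell^\gamma/2).
\]
Since $\ell^\gamma=o(\beta_n)$, parts (i) and (ii) of Proposition \ref{prop:exp} show that on $\mathcal A$
\[
q(c,\varphi)=\beta^{-1}(\ell+\Lambda(\beta))+o_P(1)\ge N_n(c)+B(g_n)+o_P(1)=V_n+o_P(1).
\]

\medskip\noindent\textbf{Step 4}: We show that $\mathcal A$ is visited. Let $\Sigma$ be the Lebesgue measure of the set of generic $\theta\in\T$ with $\varphi(\theta)\in\mathcal A$. Parts (i) and (ii) of Lemma \ref{lem:gen} give
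\[
\E[\Sigma\mid\mathcal P]=(1+o(1))p,\qquad\E[\Sigma^2\mid\mathcal P]\le(1+o(1))p^2+2p\,\ell^C/n=(1+o(1))p^2 .
\]
So with high probability such a $\theta$ exists. We insert $f(s)=e^{2\pi in\theta s}g_n(s)$ into (\ref{eq:var}). Replacing $c(k/n)$ by $c(\tau k/n)$ costs $O(W\delta)=o(1)$, and Lemma \ref{lem:gen}(iii) yields $\lambda_{\max}(T(Y'))\ge V_n+o_P(1)$.

\medskip\noindent\textbf{Step 5}: By (\ref{eq:trunc}) and Proposition \ref{prop:exp}(ii) we have shown that $\lambda_{\max}(T_n)=d_n+b_nZ_n+o_P(b_n)$. Replacing all $X_k$ by $-X_k$ changes neither $d_n$ nor $Z_n$. So the same expansion holds for $-\lambda_{\min}(T_n)$ and for $\|T_n\|$.

The variable $Z_n$ is the row sum of an infinitesimal array. Its characteristic function converges to the stated limit by (\ref{eq:kar}) and a Riemann sum approximation; the jump of the integrand at $x=1$ does no harm because $\mu$ has no atoms. The L\'evy measure of the limit is the image of $dt\,\mu(dx)$ under $(t,x)\mapsto2c_\al(t)x$, which is $(2K_\al)^\al\mu$. Finally, the asymptotics of $d_n$ follow from Lemma \ref{lem:N}(i) and $K_1=1/2$, and we have $d_n/b_n\to\infty$.
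\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
For some $r'>0$ we have $b_n=(c_Xn)^{1/\al}(1+O(n^{-r'}))$ and, uniformly in $x\ge\eta$, $\mu_n(x,\infty)=x^{-\al}(1+O(n^{-r'}))$. Hence for $\beta\in I_n$ we may replace $\mu_n$ by $\mu$ in $\Psi_n(c,\beta)$ at the cost of $o(1)$. By (\ref{eq:psi}), uniformly in $y>0$,
\[
\int_0^1\psi(yx)\,\mu(dx)=O(\log(2+y))+\begin{cases}J_\al y^\al-\frac\al{\al-1}\,y,&\al>1,\\ y\log y+J_1y,&\al=1,\end{cases}
\]
with a real constant $J_1$. Minimizing over $\beta$ we obtain, uniformly in $\|c\|_\al\ge K_\al/4$,
\[
N_n(c)=A'_n\|c\|_\al+\Phi(c)+o(1).
\]
For $\al>1$ we have here $A_n'=C_\al\ell^{1-1/\al}$ and $\Phi(c)=-\frac{2\al}{\al-1}\int_0^1c$. For $\al=1$ we have $A_n'=2\log\ell$ and $\Phi(c)=\min_{s>0}\{1/s+\int_0^12c\,(\log(2sc)+J_1)\}$. In both cases $\Phi$ is continuous at $c_\al$ in the uniform norm. Near-maximizers of $N_n(c_f)$ converge to $f_\al$, so $D_n=A'_nK_\al+\Phi(c_\al)+o(1)$. The limit is thus $Z+\Phi(c_\al)$, and $\Phi(c_\al)=-\E Z$ if $\al>1$.
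\end{proof}

\begin{Remark}
\begin{enumerate}[(i)]
\item The expansion depends only on the absolute values of the entries. In particular the fluctuations are totally skewed even for symmetric entries, and $\lambda_{\max}(T_n)+\lambda_{\min}(T_n)=o_P(b_n)$.
\item For $\al=1$ the random term is the centered Fej\'er mean $2\sum_k(1-k/n)|X_k|$. The tail condition in (B) enters through Lemma \ref{lem:N} and (\ref{eq:zeta}). We make no claim for $\al=1$ with an arbitrary slowly varying factor.
\end{enumerate}
\end{Remark}

\section{Entries with Index below One}
For $\al<1$ the matrix is dominated by finitely many entries and no centering is needed. The optimal profile is now random. Let $S_u$ be the truncated shift $(S_uf)(s)=f(s+u)$ on $L^2[0,1]$, and let $\Gamma_j$ and $U_j$ be as in (\ref{eq:BHS}).

\begin{Theorem}\label{thm:small}
Let $0<\al<1$. Then $b_n^{-1}(\lambda_{\max}(T_n),-\lambda_{\min}(T_n),\|T_n\|)\limd(\Theta,\Theta,\Theta)$, where
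\[
\Theta=\Big\|\sum_{j\ge1}\Gamma_j^{-1/\al}(S_{U_j}+S_{U_j}^*)\Big\|=\sup_{f\in\cS_+}2\sum_{j\ge1}\Gamma_j^{-1/\al}c_f(U_j).
\]
\end{Theorem}
\begin{proof}
The shifts do not depend continuously on $u$ in the operator norm, so the main point is a continuity statement. For $y\in\R^m$ and $u\in(0,\infty)^m$ put
\[
\Theta_m(y,u)=\sup_{f\in\cS}2\re\sum_{j=1}^my_jc_f(u_j).
\]
This function is lower semicontinuous in $u$ and $2$-Lipschitz in $y$ for the $\ell^1$-norm. Let $a_j=|y_j|$. Then $\Theta_m(y,u)\le\Theta_m(a,u)$. Equality holds if the $u_j$ are rationally independent. Indeed, by Kronecker's theorem a modulation $e^{i\xi s}f(s)$ then aligns all signs to any given accuracy.

For $u\in(0,1)^m$, Lemma \ref{lem:loc} and the Lipschitz continuity of $c_g$ for $g\in\cH(R)$ give
\[
\limsup_{u'\to u}\Theta_m(a,u')\le\delta+\Theta_m(a,u/(1+\delta))\qquad\text{for all }\delta\in(0,1).
\]
The function $r\mapsto\Theta_m(a,ru)$ is non-increasing, because a function in $\cS$ can be compressed into a shorter interval. So it has only countably many discontinuities. By Fubini's theorem in polar coordinates it is continuous at $r=1$ for almost every $u$. For such $u$ the function $\Theta_m(a,\cdot)$ is upper semicontinuous at $u$. We conclude that, for every $a\in(0,\infty)^m$, almost every $u\in(0,1)^m$ and every choice of signs $\vep_j$, the map $(a',u')\mapsto\Theta_m((\vep_ja_j'),u')$ is continuous at $(a,u)$ and takes the value $\Theta_m(a,u)$ there.

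Now let $a_{n,1}\ge a_{n,2}\ge\ldots$ be the ordered values $|X_k|/b_n$, $1\le k<n$, and let $k_{n,j}$ be their positions. By the classical point process convergence and Karamata's theorem (see \cite{Resnick}),
\[
(a_{n,j},k_{n,j}/n)_{j\le m}\limd(\Gamma_j^{-1/\al},U_j)_{j\le m},\qquad\lim_{m\to\infty}\limsup_{n\to\infty}\PP\Big(\sum_{j>m}a_{n,j}>\vep\Big)=0
\]
for all $\vep>0$. By (\ref{eq:var}), each of $\lambda_{\max}(T_n)/b_n$ and $-\lambda_{\min}(T_n)/b_n$ is within $|X_0|/b_n+2\sum_{j>m}a_{n,j}$ of $\Theta_m((\vep_ja_{n,j}),(k_{n,j}/n))$ for suitable signs. By the continuous mapping theorem, these $2^m$ variables converge jointly to the same limit $\Theta_m((\Gamma_j^{-1/\al}),(U_j))$. As $\sum_j\Gamma_j^{-1/\al}<\infty$ almost surely, letting $m\to\infty$ completes the proof.
\end{proof}

\begin{Remark}
The two bounds (\ref{eq:BHS}) of \cite{BHS} are recovered from Theorem \ref{thm:small} by taking $f=\one_{[0,1]}$ and by using $c_f\le1$, respectively.
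\end{Remark}

\appendix
\section{Standard Inequalities}
In this appendix we state the classical estimates used above.

The function $\psi=\log I_0$ is even and strictly convex, and $\psi'$ increases from $0$ to $1$ on $[0,\infty)$. The expansions of $I_0$ and its derivatives at zero and at infinity give $\psi''(y)\sim1/(2y^2)$ as $y\to\infty$ and, for $y\ge0$,
\begin{equation}\label{eq:psi}
0\le\psi(y)\le y^2/4,\qquad0\le y-\psi(y)\le C\log(2+y),\qquad\psi''(y)\le C/(1+y^2).
\end{equation}
Since $\chi'(y)=y\psi''(y)$, the function $\chi$ is Lipschitz, increases from $0$ to $\infty$ on $[0,\infty)$, and satisfies $\chi(y)\le C\min(y^2,\log(2+y))$ there.

Riesz's rearrangement inequality (see \cite[Chapter 3]{LL}) states that
\[
\iint f(s)k(s-s')g(s')\,ds\,ds'\le\iint f^*(s)k^*(s-s')g^*(s')\,ds\,ds'
\]
for non-negative functions on $\R$ which vanish at infinity.

The contraction principle (see \cite[Theorem 4.12]{LT}) concerns independent signs $\vep_j$, a bounded set $F\subset\R^M$ and $1$-Lipschitz functions $\phi_j$ with $\phi_j(0)=0$. It states that
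\[
\E\sup_{z\in F}\Big|\sum_j\vep_j\phi_j(z_j)\Big|\le2\,\E\sup_{z\in F}\Big|\sum_j\vep_jz_j\Big| .
\]

Finally, the inequality of Erd\H os, Tur\'an and Koksma (see \cite[Theorem 1.21]{DT}) implies that, for points $x_1,\ldots,x_L\in\T^r$, a box $F\subset\T^r$ and an integer $m\ge1$,
\begin{equation}\label{eq:ETK}
\Big|\frac{\#\{\rho:x_\rho\in F\}}L-|F|\Big|\le C_r\bigg(\frac1m+\sum_{0<|h|_\infty\le m}\Big|\frac1L\sum_{\rho=1}^Le^{2\pi ih\cdot x_\rho}\Big|\bigg).
\end{equation}

\end{document}
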